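# Edge Density of 5-Plane Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A drawing of a graph is 5-plane if no edge is crossed more than five times. We prove that every non-homotopic 5-plane drawing on $n\ge3$ vertices has at most $6.4(n-2)$ edges, and that this is best possible. The previous upper bound was $7(n-2)$ and applied only to simple drawings. The proof combines the Density Formula with linear constraints on cells, trails and larger configurations. To make these constraints valid, we first cut the densest configurations out of the underlying surface. The same argument shows that outer 5-planar graphs have at most $3.7n-6.4$ edges, which is also tight.

## 1 Introduction

How many edges fit into a drawing on $n$ vertices if each edge may be crossed at most $k$ times? Such a drawing is *$k$-plane*, and a graph that has one is *$k$-planar*. For $k=0$, Euler's Formula gives the answer $3(n-2)$. For $k=1,2,3,4$ the upper bounds are $4(n-2)$ [5], $5(n-2)$ [13], $5.5(n-2)$ [12] and $6(n-2)$ [2]. All of them remain valid, and are attained exactly, for *non-homotopic* drawings of multigraphs, in which no edge can be deformed into a parallel edge without passing over a vertex; see [4, 6].

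The first open case is $k=5$. In 2016, Bekos, Kaufmann and Raftopoulou [4] conjectured the value $\frac{19}{3}n-O(1)$. The Crossing Lemma gives an upper bound of about $8.3n$ [8]. Büngener, Franz, Kaufmann and Pfister [7] lowered this to $7(n-2)$ for simple drawings, in which any two edges share at most one point. They also constructed simple 5-planar graphs with $6.2n-18.4$ edges.

The same authors studied *outer* 5-planar graphs, whose vertices lie on a circle and whose edges are chords. For these they proved an upper bound of $4n-9$ and found examples with $3.7n-6.4$ edges. Repeating the chords of such an example outside the circle yields a non-homotopic drawing with $6.4(n-2)$ edges. So for multigraphs the constant $\frac{19}{3}$ is too small, and a gap of $0.6(n-2)$ remained.

**Results.** We close this gap, and also the one for outer 5-planar graphs.

**Theorem 1.** *Every non-homotopic 5-plane drawing on $n\geq3$ vertices has at most $6.4(n-2)$ edges. Every outer 5-planar graph on $n\ge3$ vertices has at most $3.7n-6.4$ edges. Both bounds are attained whenever $n\equiv2\pmod{10}$.*

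Adjacent edges may cross, and two edges may cross repeatedly. In particular, the first bound holds for all simple 5-planar graphs.

We follow the approach that Goetze, Hoffmann, Rutter and Ueckerdt [10] developed for 3-plane drawings. They count cells, trails of cells and larger configurations, and add the resulting linear constraints to the Density Formula [11]. Our basic constraints on trails and fans are counting versions of discharging rules from [3, 7]. Removing the hexagon spanned by three pairwise crossing edges is an idea from [1, 7].

What we add is a way to keep the severed ends of the edges that leave a removed region, with weights that depend on their remaining crossings. With these weights, all such hexagons and certain pentagons can be removed without any loss.

## 2 Preliminaries

Drawings are on the sphere, edges are Jordan arcs, and there are no loops. Since we cut regions out of drawings, we need a more general setting. We refer to [9] for the standard facts on hyperbolic surfaces.

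**Partial Drawings.** A *surface* is a complete orientable hyperbolic surface, possibly disconnected or empty, that is glued from finitely many ideal triangles. We write $A$ for the number of triangles and $b$ for the number of unglued sides, called *boundary sides*. The ideal points are the *vertices*.

An *edge* is an interior geodesic with both ends at vertices. A *stub* is a geodesic from a vertex to a boundary side, which it meets at a right angle. Edges and stubs are *arcs*.

In the universal cover of a component, the vertices and boundary sides are cyclically ordered. Two lifted arcs cross if and only if their four ends are distinct and alternate in this order. They then cross exactly once. This defines the *crossing graph* on the lifted arcs.

A *partial drawing* consists of a surface, a finite set $E$ of edges and a finite multiset of stubs, such that:

- **(P1)** Every lifted edge is crossed by at most five lifted arcs.
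- **(P2)** Distinct lifts of the same arc have distance at least seven in the crossing graph.

All local arguments take place in the universal cover, where we omit the word "lifted". All global counts are taken on the surface.

The copies of a stub form a *bundle*. A bundle of $g$ stubs with $c$ crossings each has the following weight $\gamma(g,c)$.

| | $c=0$ | $c=1$ | $c=2$ | $c=3$ | $c\ge4$ |
|---|---|---|---|---|---|
| $g=1$ | 17 | 8 | 5 | 2 | 0 |
| $g\ge2$ | 17 | 12 | 7 | 2 | 0 |

The *weight* $W$ of a partial drawing is $10|E|+5b$ plus the weights of its bundles.

**Triples and Pentagrams.** A *triple* consists of three pairwise crossing arcs. A *pentagram* consists of the five edges $g_i=v_{i-1}v_{i+1}$ on vertices $v_0,\dots,v_4$ in cyclic order.

Consider an ideal pentagon or hexagon with corners $v_i$, indexed cyclically. An arc *cuts off* $v_i$ if it meets the interior and $v_i$ is the only corner strictly on one of its sides. Let $F_i$ be the set of these arcs other than $v_{i-1}v_{i+1}$, and put $f_i=|F_i|$ and $f=\sum f_i$.

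An arc of $F_i$ with an end at $v_{i-1}$ or $v_{i+1}$ is an *arrow* that *starts* there. The other arcs of $F_i$ are *passers*. An arrow that starts at $v_j$ crosses every arc that cuts off $v_j$.

**Segments and Cells.** Suppose that there is no triple and that every bundle is a single stub. Crossings and boundary ends of stubs are *points*. They split the arcs and boundary sides into *segments*. A segment is *outer* if it ends at a vertex, and *inner* otherwise.

The arcs split the surface into *cells*. A cell $C$ with $v$ corners at vertices and $x$ corners at points has $v+x$ segment incidences. Its *size* is $\|C\|=2v+x$, and $\chi(C)$ denotes its Euler characteristic.

For a connected drawing on the sphere, the Density Formula [11] gives $\sum_C(\|C\|-4)=4(n-2)$. We need the following version.

**Lemma 2 (Density Formula).** $\sum_C\bigl(\|C\|-4\chi(C)\bigr)=2A$.

*Proof.* By Gauss–Bonnet, the area of $C$ is the sum of its exterior angles minus $2\pi\chi(C)$. The exterior angle at a vertex is $\pi$, and the exterior angles around a point average $\pi/2$. The total area is $\pi A$. ∎

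No cell is a triangle with three point corners, since it would come from a triple or have two right angles. So there are only two types of disk cells of size at most four:

- A *tip* is a triangle with one vertex corner. Its outer segments are its *legs*, and its inner segment is its *base*.
- A *quad* has four point corners and no vertex corner.

All other cells are *big*. A *kite* is a disk cell with one vertex corner and three point corners.

**Configurations.** The *trail* of a tip starts at its base and passes through quads, always to the opposite segment, for as long as possible. It runs between two geodesics from the vertex of the tip. It cannot end on the boundary, since bundles are single stubs. It cannot end in a tip, since distinct geodesics do not share both ends. Hence it ends at an inner segment of a big cell.

A *star* is a pentagonal cell in which five trails end. Its sides extend to a pentagram, and we call the five tips its *own* tips.

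A *fan* is a maximal sequence of tips in which consecutive tips share a leg. Its bases are consecutive segments of one arc, and we say that the fan lies *on* this arc. Each of the two extreme legs lies on the boundary or on a big cell. In the latter case, this end of the fan is *closed* if the next segment of the arc is outer, and *open* otherwise.

## 3 Edge Density via the Density Formula

Theorem 1 is a special case of the following inequality.

**Theorem 3.** *Every partial drawing satisfies $W\le32A$.*

*Proof of Theorem 1.* Puncture the sphere at the $n$ vertices and choose a complete hyperbolic metric of finite area. Then $A=2(n-2)$ and $b=0$. Replace each edge by the geodesic homotopic to it. These geodesics are distinct. Lifts with alternating ends already crossed before the replacement, so (P1) holds.

Fix one lift of each edge. Only finitely many nontrivial deck transformations move one of these lifts by a distance of at most six in the crossing graph. The fundamental group is free and hence residually finite. So it has a normal subgroup of finite index that contains none of them. The corresponding finite cover satisfies (P2), and it multiplies $|E|$ and $A$ by the same factor. Theorem 3 gives $10|E|\le64(n-2)$.

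For an outer 5-planar graph, take an ideal $n$-gon as the surface. Then $A=n-2$ and $b=n$, so at most $2.7n-6.4$ edges are diagonals. At most $n$ further edges are sides.

For tightness we use a dodecagon with 26 diagonals, as in [7]. Here is an explicit one. Number its corners modulo 12. Take the complete graphs on $\{0,\dots,6\}$ and $\{6,\dots,12\}$, delete $\{0,3\}$, $\{0,4\}$, $\{6,9\}$ and $\{6,10\}$, and add $\{1,7\}$. Every edge has at most five crossings. Gluing $q$ copies along sides gives $10q+2$ vertices and $37q+1$ edges. Repeating all diagonals outside the polygon gives a non-homotopic drawing with $64q$ edges. ∎

Suppose that Theorem 3 fails. A counterexample is *critical* if it minimizes $A$ and, subject to this, the number of stubs. We prove the next lemma in the appendix.

**Lemma 4.** *A critical drawing has the following properties.*

1. *Every bundle is a single stub with two or three crossings.*
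2. *There is no triple.*
3. *In every pentagram, $g_i$ is crossed exactly by $g_{i-1}$, $g_{i+1}$ and the arcs of $F_{i-1}\cup F_{i+1}$. In particular, $f_{i-1}+f_{i+1}\le3$.*
4. *In every pentagram, at least two of the $f_i$ vanish. If only $f_0$ and $f_3$ vanish and $f_4=1$, then the arc of $F_4$ is an arrow.*

In Section 4 we derive five linear constraints for a critical drawing. A suitable sum of them gives $W\le32A$.

## 4 Relating Cell, Trail, Fan, and Star Counts

Fix a critical drawing. A stub is *light* if it has three crossings. A star alone is slightly too small for its five trails, so we identify two further objects that compensate for this.

Consider a fan on an edge, with $r$ tips and $j$ open ends. If $r=1$ or $(r,j)=(2,0)$, all its tips are *spare*. If $(r,j)=(2,1)$, exactly one tip is spare: the tip at the open end if its trail ends in a star, and the other tip otherwise. No further tips are spare.

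A *donor* is a corner of a big cell between an inner segment and a leg of a tip. If the cell is a kite, we also require that its other outer segment is not a leg of a tip.

We use the following counts.

- $T$, $R$, $K$ and $S$ are the numbers of tips, spare tips, donors and stars.
- $Z$ and $L$ are the numbers of stubs and light stubs.
- $V$ is the number of vertex corners of big cells.
- $I$ is the number of incidences of a big cell with a segment at which a trail ends.
- $O_1$ and $O_2$ are the numbers of open and closed ends of fans.

Counting vertex corners, and following trails backwards, gives two equations.

**Observation 5.** $2|E|+Z+b=T+V$ *and* $T=I$.

**Lemma 6.** $T+R\le O_1+2O_2+L$.

*Proof.* A fan with $r$ tips and $j$ open ends lies on an arc with at least $r+1+j$ points. If neither end is on the boundary, the fan contributes $4-j\ge r$ to $O_1+2O_2$. By definition it has at most $4-j-r$ spare tips.

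Otherwise the fan lies on a stub and contributes $2-j$. A stub with two crossings has three points, so $r\le2-j$. On a light stub we have $r\le3-j$. A stub carries at most one fan that reaches the boundary, because the last arc crossing it cannot join both ends of the boundary side. ∎

**Lemma 7.** $S\le R+K+L$.

*Proof.* To each star we assign one of the following:

- one of its own tips that is spare;
- a donor opposite to one of its corners;
- a light stub whose first inner segment, seen from its vertex, is the base of one of the star's own tips.

Each of these objects determines the star. Consider the pentagram of the star. By Lemma 4, up to symmetry there are three cases.

*Case 1: $f_2=f_3=0$.* Since $f_1+f_4\le3$, we may assume $f_1\le1$. The own tip at $v_2$ has its base on $g_2$, which has at most three crossings. Its fan therefore has $r+j\le2$, and the tip is spare.

*Case 2: only $f_0$ and $f_3$ vanish, and $f_4\ge2$.* Then $f_1=f_2=1$. The arcs of $F_4$ do not cross each other, as there is no triple. So we may assume that none of them starts at $v_0$. The own tip at $v_0$ then lies at an open end of a fan on $g_0$. Since $f_1=1$, this fan has $r=1$ or $(r,j)=(2,1)$. The tip is spare.

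*Case 3: only $f_0$ and $f_3$ vanish, and $F_4$ consists of one arrow $\alpha$, which starts at $v_3$.* The first two crossings of $\alpha$ are with $g_3$ and $g_0$. The segment between them is the base of the own tip $\tau$ at $v_4$, which lies at a closed end of its fan.

Let $x=g_0\cap g_4$ and $y_1=g_0\cap\alpha$. The cell $C$ opposite to the star at $x$ has consecutive corners $v_0,x,y_1$. It is big, since $\alpha$ does not end at $v_0$. The segment $xv_0$ is a leg of the own tip at $v_0$. If the corner of $C$ at $x$ is a donor, we are done.

Otherwise $C$ is a kite $v_0xy_1y_2$, and $v_0y_2$ is a leg of a tip with base $y_2y_3$ on $\alpha$. If $\alpha$ is a stub, it is light, and we are done. So let $\alpha$ be an edge. The arcs crossing it at $y_2$ and $y_3$ both end at $v_0$, so they do not both end at $v_4$. Hence the fan of $\tau$ has at most two tips. If there is a second tip, its base is $y_1y_2$ and its trail ends in $C$, which is not a star. Thus $\tau$ is spare. ∎

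**Lemma 8.** $10V+7I+3O_1+6O_2+3K-3S\le64A$.

*Proof.* By Lemma 2, it suffices to show that every big cell $C$ contributes at most $32(\|C\|-4\chi(C))$ to the left side. There are three types of disk cells of size five:

- A pentagon with five point corners contributes $35-3$ if it is a star, and at most $28$ otherwise.
- A kite contributes at most $10+14+6=30$, as it has at most two open fan ends and donors in total.
- A triangle with two vertex corners contributes at most $20+12$.

In any big cell, a vertex corner contributes $10$, an inner segment at most $7$, and an outer segment at most $6$, including its donor. The total is at most $10\|C\|$. This suffices if $\|C\|\ge6$ or $\chi(C)\le0$. ∎

*Proof of Theorem 3.* Add up the constraints with the following coefficients.

| (In)equality | Coefficient |
|---|---|
| $2\lvert E\rvert+Z+b-T-V=0$ | 10 |
| $T-I=0$ | 7 |
| $T+R-O_1-2O_2-L\le0$ | 3 |
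| $S-R-K-L\le0$ | 3 |
| $10V+7I+3O_1+6O_2+3K-3S\le64A$ | 1 |

We obtain $20|E|+10b+10Z-6L\le64A$. Light stubs have weight $2$ and the others have weight $5$, so the left side is $2W$. Thus a critical drawing is not a counterexample, a contradiction. ∎

## 5 Discussion

Theorem 1 determines the edge density of non-homotopic 5-plane drawings and of outer 5-planar graphs. On the orientable surface of genus $g$, the same proof gives the bound $6.4(n-2+2g)$.

For simple graphs in the plane we do not obtain a tight bound, because the extremal drawings above contain parallel edges. Together with [7], Theorem 1 places the leading constant between $6.2$ and $6.4$.

**Question 9.**

- Are there simple 5-planar graphs with $6.4n-o(n)$ edges?
- Does every non-homotopic 5-plane drawing with $6.4(n-2)$ edges decompose, up to homotopy, into dodecagons with 26 diagonals?

## A Configurations in Critical Drawings

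We prove Lemma 4. Throughout, the drawing is critical.

Let $P$ be an ideal polygon in the universal cover whose $|P|$ corners are vertices. Assume that its translates under deck transformations have pairwise disjoint interiors. A side of $P$ is *present* if it is an edge, a boundary side, or a side of another translate. Otherwise it is *missing*. Let $\mu$ be the number of missing sides.

To *remove* $P$, we cut its image out of the surface. The sides that border the remainder become boundary sides. We delete all arcs that are sides of a translate or meet the interior of one. However, if such an arc runs from a vertex through the remainder before it first enters a translate, we keep this initial part and straighten it to a stub.

Two resulting arcs cross only if the arcs they come from did. So (P1) and (P2) are preserved. The number $A$ drops by $|P|-2$, and the sides change $W$ by at least $-5|P|+10\mu$. By criticality, every removal strictly decreases $W-32A$.

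### A.1 Stubs

**Lemma 10.** *Every bundle is a single stub with two or three crossings, and no stub belongs to a triple.*

*Proof.* Deleting a stub must decrease $W$, and it does not decrease the weight of any other bundle. So every bundle has $c\le3$, and either $g=1$, or $g=2$ and $c\in\{1,2\}$.

Let $\sigma$ be a stub from $w$ to the boundary side $uu'$, in a bundle of type $(g,c)$. By (P2) its lifts do not cross. Hence the translates of the triangle $\Delta=uu'w$ have disjoint interiors. Remove $\Delta$.

Every arc that meets the interior of $\Delta$ crosses $\sigma$ or ends on $uu'$. Apart from the bundle of $\sigma$, every bundle that crosses no lift of $\sigma$ survives with at least its old weight. We charge $10$ for each of the $c$ arcs that cross $\sigma$, and collect the following *gains*:

- $10$ for each missing side;
- for each stub that crosses $\sigma$, the difference between $10$ and its share of the weight of its bundle;
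- the weight added to the bundles on the new boundary sides.

Then $W-32A$ changes by at least $17-\gamma(g,c)-10c$ plus the gains. So the following total gains give a contradiction.

| $(g,c)$ | $(1,0)$ | $(1,1)$ | $(2,1)$ | $(2,2)$ | $(1,2)$ | $(1,3)$ |
|---|---|---|---|---|---|---|
| gain | 0 | 1 | 5 | 10 | 8 | 15 |

Let $\alpha$ cross $\sigma$, and call its ends other than $u,u'$ *far*. Suppose that a far end is a vertex $x$ beyond a present side $s$. By (P2), the part of $\alpha$ between $x$ and $\Delta$ meets no other translate of $\Delta$. So $s$ is an edge, and this part becomes a stub.

If there was a bundle from $x$ to $uu'$, it receives a new stub and loses its crossing with $s$. This gains at least $5$. Otherwise a new bundle arises. It gains at least $2$, and at least $5$ if $\alpha$ crosses two arcs other than $s$ that meet $\Delta$.

Type $(1,0)$ needs no gain. For type $(1,1)$, a crossing edge gains at least $2$. So does a crossing stub, whose weight is at most $8$.

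Let $g=2$. A stub that crosses $\sigma$ has at least two crossings, so it gains at least $5$, which we attribute to its boundary end. Choose one far end of each of the $c\le2$ crossing arcs, using no vertex twice. Each chosen end gains $5$ or lies beyond a missing side. The total gain is at least $5c$. This proves the first assertion, and from now on every boundary end gains at least $5$.

Suppose that $\sigma,\alpha,\beta$ is a triple. The far ends of $\alpha$ and $\beta$ are distinct, and at most two lie beyond any one side. So, including the missing sides, they gain at least $5$ each. We are done unless $c=3$ and there are only two such ends. In that case $\alpha$ and $\beta$ start at different corners among $u,u'$, and they leave $\Delta$ through different sides. If one of these sides is missing, we gain $15$. So let both be present.

Let $\eta$ be the third arc that crosses $\sigma$. If it is a stub, it gains another $5$. If it is an edge, it crosses $\alpha$, or $\beta$, or both sides. So it gains another $5$ unless each of its far ends is also an end of $\alpha$ or $\beta$. Then $\eta$ joins the far end of $\alpha$ to that of $\beta$.

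The two resulting bundles have $g\ge2$, and their values of $c$ sum to at most two. If both are new, they gain at least $24$. If one of them extends an old bundle, that bundle loses its crossings with a side and with $\alpha$ or $\beta$. It gains at least $10$, and the other gains at least $5$. ∎

### A.2 Pieces and Sources

Let $P$ be the hexagon spanned by a triple, a triangle on alternate corners of this hexagon, or the pentagon of a pentagram. The *pieces* are the arcs that meet the interior of $P$. Let $N$ be their number.

Every piece is, or crosses, an edge of the triple or pentagram. So by (P2), no arc meets the interiors of two translates of $P$. The edges of a triple or pentagram have a connected union, so the translates also have disjoint interiors.

A *source* is an end of a piece that is not a corner of $P$.

- For a source $w$ that is a vertex, let $g(w)$ be the number of pieces ending at $w$. Let $c(w)$ be the number of arcs, other than pieces and sides, that separate $w$ from $P$.
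- The boundary end of a stub with $k\in\{2,3\}$ crossings counts as a source of its own, with $g=1$ and $c=4-k$.

A source is *private* if $g(w)=1$, and *shared* otherwise. Put $\gamma(w)=\gamma(g(w),c(w))$ and $G=\sum_w\gamma(w)$.

When we remove $P$, each vertex source yields a bundle of weight at least $\gamma(w)$. A stub with boundary end $w$ had weight exactly $10-\gamma(w)$. Hence $W-32A$ changes by at least $G+10\mu-10N+27|P|-64$. This integer must be negative, so

$$G+10\mu\le10N-27|P|+63.\tag{1}$$

For a piece $\alpha$, let $h(\alpha)$ be the number of pieces crossing it plus the number of present sides that it crosses or ends on. By (P1) and Lemma 10,

$$h(\alpha)+\sum_{w\text{ source of }\alpha}c(w)\le5.\tag{2}$$

We use the following lower bounds, which follow from (2), without further mention.

| $h(\alpha)\ge$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\gamma$ of any source of $\alpha$ | 0 | 2 | 5 | 8 | 17 |
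| $\gamma$ of a shared source of $\alpha$ | 0 | 2 | 7 | 12 | 17 |
| sum of $\gamma$, if $\alpha$ has two sources | 10 | 13 | 16 | 25 | 34 |

Crossing pieces have no common source. In a pentagon or hexagon, a source belongs to at most two arrows. If there are two, then for some $i$ they lie in $F_i$ and $F_{i+1}$ and start at $v_{i-1}$ and $v_{i+2}$.

### A.3 Triples

**Lemma 11.** *There is no triple.*

*Proof.* By Lemma 10, a triple consists of three edges. They are the *diagonals* $d_i=v_iv_{i+3}$ of a hexagon. Let $s_i=1$ if the *short chord* $v_{i-1}v_{i+1}$ is an edge, and $s_i=0$ otherwise. Put $m_i=f_i+s_i$ and $z=6-\sum s_i$.

A piece that is not a diagonal and cuts off no corner is *long*. It crosses at least two diagonals and at least three of the six possible short chords. Let $M$ be the number of long pieces.

Each diagonal has room for three crossings outside the triple. Therefore
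$$U:=3+z-f-2M\ge0\qquad\text{and}\qquad 3-U-M\le m_i+m_{i+3}\le3 .$$
We have $N=12-U-M$. With $D=U+M+\mu$, inequality (1) becomes

$$G\le21-10D.\tag{3}$$

An arrow that starts at $v_j$ crosses at least $1+m_j$ pieces. Two arrows with a common source start at opposite corners. Hence:

$(\ast)$ If $U=M=0$, one of any two arrows with a common source crosses at least three pieces.

Call an arrow *isolated* if it crosses only one piece.

*Step 1: $D\le1$.* Otherwise $D=2$ and $G\le1$. Every piece with a source is then an isolated arrow through a missing side. In particular, $M=0$. At least $3-U=\mu+1$ diagonals are crossed by arrows. So two arrows on different diagonals leave through the same side. They start at opposite corners $v_j,v_{j+3}$, and thus $m_j=m_{j+3}=0$. This gives $U\ge3$, a contradiction.

*Step 2: no piece has two sources.* For $D=1$, such a piece has $h\ge2$, so $G\ge13$. Let $D=0$. The piece is then a passer, and (3) forces $h=3$. So $z\ge2$ and $f\ge5$.

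Every source has $\gamma\ge2$. Every shared source has $\gamma\ge7$, because it belongs to a passer or $(\ast)$ applies. There are three possibilities for the two sources of the passer.

- Both are shared. They give at least $24$.
- Exactly one is shared. They give at least $20$. At most three pieces have all their sources among these two, so there is another source.
- Both are private. They give at least $16$. The other pieces, at least four, have a shared source or at least four sources.

In each case $G\ge22$, contradicting (3). So all arcs in the sets $F_i$ are arrows.

*Step 3: no arrow is isolated.* Suppose that an isolated arrow of $F_1$ starts at $v_0$. Then $m_0=s_2=0$, and no arrow starts at $v_1$.

Assume first that there is an arrow $\alpha\in F_2\cup F_4$, and take it from $F_2$ if possible. It starts at a corner $v_j\in\{v_3,v_5\}$ with $m_{j+3}=0$. Thus $m_j\ge3-U-M$, and $\alpha$ crosses at least $2-U-M$ arrows of $F_j$. These arrows and $\alpha$ have distinct sources. If $U+M=1$, they give $G\ge8+5$. If $D=0$, they give $G\ge17+5+5$. If $\mu=1$, they give $G\ge8+2+2$. Each bound contradicts (3).

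So $f_0=f_2=f_4=0$. Consider the triangle $v_0v_2v_4$, and let $G'$ be its sum of source weights. It has $3+s_0+s_2+s_4+M$ pieces and $3-s_1-s_3-s_5$ missing sides. By (1),
$$G'\le42-10z+10M .$$
For odd $j$, the vertex $v_j$ is a source of the triangle with $c(v_j)=f_j$. Write $\gamma(v_j)=17-5f_j-\delta_j$. Then $\delta_j\le4$, and $\delta_j\le2$ if $f_j\ge2$. Moreover, $\delta_j=0$ if a short chord at $v_j$ is an edge. A long piece has a further source with $\gamma\ge2$. Substituting $f=3+z-U-2M$, we get

$$\delta_1+\delta_3+\delta_5\ge5(z+U)-6+2M.\tag{4}$$

Suppose that $s_4=0$. Then $z\ge3$, and (4) forces $U=0$. Now $f_j\ge2$ for odd $j$ unless a long piece crosses $d_j$. As $U=0$, a long piece crosses exactly two diagonals. So the left side of (4) is at most $6+4M<9+2M$, a contradiction.

Hence $s_4=1$ and $\delta_3=\delta_5=0$. Now (4) forces $z=2$ and $U=M=0$. In the hexagon we then have $f_3=f_5=2$. These four arrows cross $v_3v_5$, and all sources are private. If $\mu=0$, then $G\ge4\cdot5+2$. If $\mu=1$, then $G\ge2\cdot5+2\cdot2$. Both contradict (3).

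*Step 4: $U=M=0$.* Otherwise $\mu=0$ and $G\le11$. There are $2+z$ pieces with a source, each with $h\ge3$. If $z=0$, both have $h\ge4$, so $G\ge12$. If $z\ge1$, there are at least three such pieces, and $G\le11$ forces all of them to have the same source. So they are two arrows and one long piece, and $z=1$. But then the long piece has $h\ge5$ and $G\ge17$.

*Step 5: the final contradiction.* There are $3+z$ arrows, and $3-s_i-s_{i+3}$ of them cross $d_i$. Call an arrow *strong* if it crosses at least three pieces. If $z=0$, all arrows are strong. If $z=1$, the two arrows on a common diagonal are strong.

Split each $\gamma(w)$ equally among the arrows at $w$. By $(\ast)$ and Step 3, an arrow through a present side receives at least $5$, and at least $6$ if it is strong. For a missing side these values are $2$ and $3.5$.

Let $\mu=0$. For $z\ge1$ we get $G\ge22$. For $z=0$, three private sources give $G\ge24$. If instead two arrows share a source, the third arrow cuts off a corner at which one of them starts. It crosses that arrow, so $G\ge17+8$.

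Let $\mu=1$, with missing side $v_1v_2$. The arrows on $d_0$ avoid this side. If there are at least two of them, then $G\ge10+4$. If there is only one, then $G\ge5+4\cdot2$ for $z\ge2$, and $G\ge5+2\cdot3.5$ for $z\le1$.

Every case contradicts (3). ∎

### A.4 Pentagrams

Consider a pentagram. A piece with at least two corners strictly on each side would form a triple with two edges of the pentagram. So every other piece lies in some $F_i$, which proves Lemma 4(3). Also, the arcs of one $F_i$ do not cross, so its arrows all start at the same corner. Since $N=5+f$, inequality (1) becomes

$$G+10\mu\le10f-22.\tag{5}$$

The next two lemmas complete the proof of Lemma 4.

**Lemma 12.** *If only $f_0$ and $f_3$ vanish and $f_4=1$, then the arc of $F_4$ is an arrow.*

*Proof.* We have $f\le5$. Suppose that the arc is a passer. Its sources and the missing sides at $v_4$ contribute at least $25$ to the left side of (5). An arc of $F_1$ leaves through another side. That side is missing, or the source of this arc there has $\gamma\ge5$. The total is at least $30$, contradicting (5). ∎

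**Lemma 13.** *At least two of the $f_i$ vanish.*

*Proof.* Suppose not. Then all $f_i\le2$, and $f\le7$. Call $F_i$ *inner* if $F_{i-1}$ and $F_{i+1}$ are nonempty. For $\alpha\in F_i$, let $x(\alpha)$ be the number of arcs of $\bigcup_jF_j$ that cross $\alpha$. Arrows in inner sets have $x\ge1$.

Split each $\gamma(w)$ equally among the at most two sets $F_i$ with an arc ending at $w$. For each missing side $v_iv_{i+1}$, give $5$ to each of $F_i$ and $F_{i+1}$. Let $e_i$ be the amount that $F_i$ receives, minus $6f_i$. By (5),

$$\sum_i e_i\le4f-22.\tag{6}$$

Each source $w$ of an arc of $F_i$ gives at least $(17-5c(w))/2$ to $F_i$. With (2), this yields the following bounds.

- *$F_i$ contains only arrows.* Allot $2.5$ to each arrow that leaves through a missing side. An arrow $\alpha$ then receives at least $3.5+2.5x(\beta)$, where $\beta$ is $\alpha$ or another arrow with the same source. If its source is private, it receives at least $4.5$ for $x(\alpha)=0$, and at least $5+2.5x(\alpha)$ otherwise.
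- *$F_i$ contains a passer $\alpha$.* Let $\mu_i$ be the number of missing sides at $v_i$. These sides and the two sources of $\alpha$ give at least $14.5+2.5x(\alpha)+2.5\mu_i$. So $e_i\ge2.5+2.5x(\alpha)$.

Call $F_i$ a *hook* if it consists of a passer and an arrow with a common source. An inner set that contains a passer and is not a hook has $e_i\ge8.5$. Indeed, either $f_i=1$, or the second arc has a third source, which gives at least $6-2.5\mu_i$.

We need one more fact.

$(\ast\ast)$ Let $f_i=2$, and let an arrow of $F_i$ start at $v_j$, where $F_j$ is inner. Then all passers of $F_j$ have $x\ge1$, and all arrows of $F_j$ have $x\ge2$.

Indeed, all arcs of $F_j$ cross that arrow. An arrow of $F_j$ also crosses all arcs that cut off the corner where it starts.

*Case 1: all $F_i$ are nonempty.* All sets are inner, so all $e_i\ge0$, and (6) gives $f\ge6$. Since $8.5>6$, every set with a passer is a hook. A set with two arcs therefore contains an arrow. If this arrow starts at $v_j$, then $e_j\ge2.5f_j$ by $(\ast\ast)$. So (6) forces $f=7$, and we may assume $f_1=f_2=2$.

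If an arrow of $F_1$ starts at $v_2$, then $e_2\ge5$ and $e_1\ge2.5$, contradicting (6). Hence, by symmetry, the arrows of $F_1$ start at $v_0$ and those of $F_2$ start at $v_3$. This gives $e_0,e_3\ge2.5$.

Again by symmetry, let the arrow of $F_4$ start at $v_0$. If $F_1$ is a hook, then $e_1\ge2.5$. Otherwise the arrow of $F_0$ has $x\ge3$, so $e_0\ge5$. Either way $\sum e_i\ge7.5$, contradicting (6).

*Case 2: $f_0=0$.* Then $f\le6$, and $F_2,F_3$ are inner. Call $F_1$ *loose* if it consists of arrows that start at $v_0$, and no arrow starts at $v_1$. If $F_1$ is not loose, then $e_1,e_2\ge0$.

If $F_1$ is loose, then $e_1\ge-2.5f_1$, and all arrows of $F_1\cup F_2$ leave through $v_1v_2$. There are three possibilities.

- $F_2$ contains only arrows. For each of them, either its source is private, or the arrow of $F_1$ at this source receives at least $6=4.5+1.5$. So
$$e_1+e_2\ge1.5(f_2-f_1)+2.5\sum_{\alpha\in F_2}\bigl(x(\alpha)-1\bigr).$$
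- $F_2$ is a hook. Let $w$ be its only source beyond $v_1v_2$. Either an arrow of $F_1$ ends at $w$ and receives at least $6$, or $F_2$ also receives the second half of $\gamma(w)\ge7$. So $e_1+e_2\ge4-1.5f_1\ge1$.
- $F_2$ contains a passer and is not a hook. Then $e_1+e_2\ge8.5-5=3.5$.

Thus $e_1+e_2\ge0$, except that for $(f_1,f_2)=(2,1)$ we only get $e_1+e_2\ge-1.5$. The symmetric bounds hold for $e_4+e_3$. Since $f_1+f_4\le3$, we obtain $\sum e_i\ge-1.5$, and (6) forces $f=6$.

By symmetry, let $f_2=2$ and $f_4=1$. Both $e_1+e_2$ and $e_3+e_4$ are now nonnegative. To contradict (6), we show that one of them is at least $2.5$.

If $F_2$ contains a passer and is not a hook, then $e_1+e_2\ge3.5$. Otherwise $F_2$ contains an arrow.

Suppose that this arrow starts at $v_1$. Then $F_1$ is not loose. Either $F_2$ is a hook and $e_2\ge2.5$, or two arrows cross every arc of $F_1$ and $e_1\ge2.5$.

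Suppose finally that it starts at $v_3$, and apply $(\ast\ast)$. If $F_3$ contains a passer, then $e_3\ge5$ and $e_4\ge-2.5$. If not, all its arrows have $x\ge2$, and the bounds above give $e_3+e_4\ge2.5$ whether or not $F_4$ is loose. ∎
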